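\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On polynomial progressions via the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Altman and Sawhney on arithmetic progressions with a fixed polynomial common difference. We lift the pattern to the moment curve, where it is homogeneous, and run a density increment there. For every nonzero $P\in\Z[y]$ with $P(0)=0$, this shows that a subset of $[N]$ with no nontrivial progression
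\[x,\ x+P(y),\ \ldots,\ x+kP(y)\]
has size $\ll_{P,k}N\exp(-(\log\log N)^{c})$, where $c>0$ depends only on $k$ and $\deg P$.
\end{abstract}

\maketitle

\section{Introduction}

For distinct polynomials $P_1,\ldots,P_t\in\Z[y]$ vanishing at $0$, write $r_{P_1,\ldots,P_t}([N])$ for the maximum size of a subset of $[N]=\{1,\ldots,N\}$ that does not contain $t$ distinct points of the form
\[x+P_1(y),\ldots,x+P_t(y)\qquad(x,y\in\Z).\]
Bergelson and Leibman \cite{BL} proved that this quantity is $o(N)$, without a rate. Reasonable rates were obtained by S\'ark\"ozy \cite{Sar} for $x,x+y^2$, by Gowers \cite{Gow01} for arithmetic progressions, and by Peluse and Prendiville \cite{PP} and Peluse \cite{Pel} for polynomials of distinct degrees.

We consider the case $P_i=a_iP$. If $P$ is a monomial, the pattern survives passage to suitable subprogressions, and Prendiville \cite{Pre} used this to prove a bound by density increment. Peluse, Sah and Sawhney \cite{PSS} treated three-term progressions with the inhomogeneous difference $y^2-1$ by transference, that is, by comparing their count with the count of a simpler pattern. Altman and Sawhney \cite[Theorem~1.1]{AS} carried out transference for every $P$ with $P(0)=0$. They proved that for some $c=c(\deg P,t)>0$,
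\begin{equation}\label{eq:AS}
\frac{r_{a_1P,\ldots,a_tP}([N])}{N}\ll_{P,\vec a}
\begin{cases}
\exp(-c(\log\log N)^c)&\text{if }P'(0)\ne0\text{ and }t=3,\\
\exp(-c(\log\log\log N)^c)&\text{if }P'(0)\ne0,\\
(\log\log\log N)^{-c}&\text{if }P'(0)=0.
\end{cases}
\end{equation}
Krause, Mousavi, Tao and Ter\"av\"ainen \cite{KMTT} adapted their argument to shifted prime $y$, with bounds of the same shapes. We know of no earlier proof of \eqref{eq:AS} by another method.

We give a direct proof, which yields the strongest of the three bounds in every case.

\begin{theorem}\label{thm:main}
Let $P\in\Z[y]$ have degree $d\ge1$ and satisfy $P(0)=0$, and let $a_1,\ldots,a_t$ be distinct integers. There is $c=c(d,t)>0$ such that
\[r_{a_1P,\ldots,a_tP}([N])\ll_{P,\vec a}N\exp(-(\log\log N)^c).\]
\end{theorem}

We deduce this from a statement that does not involve $P$. For a positive integer $K$, put
\[\gamma(y)=(y,y^2,\ldots,y^d),\qquad B_K=[K]\times[K^2]\times\cdots\times[K^d].\]
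Call a subset of $\Z^d$ \emph{progression-free} if it contains no configuration $\x+a_1\gamma(y),\ldots,\x+a_t\gamma(y)$ with $\x\in\Z^d$ and $y$ a positive integer.

\begin{theorem}\label{thm:curve}
There is $c=c(d,t)>0$ such that every progression-free $A\subseteq B_K$ satisfies
\[|A|\ll_{d,\vec a}|B_K|\exp(-(\log\log K)^c).\]
\end{theorem}

Apart from standard facts, we quote three results: Peluse's norm control (Theorem~\ref{thm:peluse}), the inverse theorem of Leng, Sah and Sawhney (Theorem~\ref{thm:inverse}), and Schmidt's recurrence theorem (Theorem~\ref{thm:schmidt}). The first two are also quoted in \cite{AS}, and the third enters that paper through \cite{LSSb}.

We do not need the $W$-trick, Hensel lifting, a weighted model operator, or the comparison of nilsequence orbits which is the core of \cite{AS}. We apply no equidistribution theorem on nilmanifolds. Nor do we use any case of Szemer\'edi's theorem, whereas \eqref{eq:AS} relies on bounds of Kelley and Meka, of Green and Tao, of Leng, Sah and Sawhney, and of Prendiville.

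\begin{remark}
Transference also gives a comparison between counts, and \cite{AS} proves a second such comparison in $\Z/N\Z$. We do not reprove these. Better bounds in Szemer\'edi's theorem, such as those announced in \cite{OAI}, can be expected to improve the second line of \eqref{eq:AS} by that route.
\end{remark}

\subsection{Proof outline}
Take $P(y)=y+y^2$. Passing to a progression of step $q$ replaces $P$ by $y+qy^2$. Higher order Fourier analysis supplies progressions whose step can be far larger than their length, so the new pattern does not fit and the iteration stops. The lifted pattern $(x_1+a_iy,\,x_2+a_iy^2)$ has no such defect, because it is preserved by $(x_1,x_2)\mapsto(qx_1,q^2x_2)$. Lyall and Magyar \cite{LM09} used this lift, together with Fourier analysis, to find polynomial configurations in difference sets.

For longer patterns the lift has a cost. Peluse's theorem controls the lifted count only by a Gowers norm in the $x_2$ direction. This gives unrelated structure on different vertical lines, which does not suffice for a density increment. Our main step is to upgrade it to control by the Gowers norm of the whole box.

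The upgrade uses only Cauchy--Schwarz. We spend one vertical derivative to replace one of the functions by a function of $x_1$ alone. The new count involves fewer coordinates, so by induction it is controlled by full Gowers norms. Thus one vertical derivative has been exchanged for several unrestricted ones, and we repeat until none is left. This is a form of the seminorm smoothing of Frantzikinakis and Kuca \cite{FK}; see Kuca \cite{Kuc} and He and Shao \cite{HS} for related arguments over finite fields.

It remains to cut the box into dilated smaller boxes on which given nilsequences are nearly constant, and to find one on which $A$ is denser. Here we adapt arguments of Green and Tao \cite{GT10} and of Leng, Sah and Sawhney \cite{LSSb} for progressions. As in \cite{LSSb}, we follow Heath-Brown and Szemer\'edi in using many nilsequences at once, so that the density grows by a constant factor. We select them by the minimax argument from the dense model theorem of Gowers \cite{Gow10} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}.

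\subsection{Organization of the paper and notation}
Section~\ref{s:proof} proves both theorems. Appendix~\ref{s:nil} states what we use about nilsequences. Appendix~\ref{s:pet} states Peluse's theorem and transfers it to a cyclic group.

We fix $d$ and $\vec a=(a_1,\ldots,a_t)$, and assume $t\ge2$, the case $t=1$ being trivial. Constants in $O(\cdot)$ and $\ll$ may depend on $d$ and $\vec a$, unless subscripts list their dependence. The scales $K$ and $L$ are integers, and $[\pm X]=\Z\cap[-X,X]$.

\section{Density increment on the moment curve}\label{s:proof}

We prove Gowers norm control in Section~\ref{ss:norms} and the partition result for nilsequences in Section~\ref{ss:tiling}. These two parts are independent, and Section~\ref{ss:increment} combines them. We begin with the lift.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:curve}]
Let $A\subseteq[N]$ avoid the pattern. Choose a positive integer $m$ larger than every real root of $P$, and write $P(my)=\sum_jb_jy^j$. The linear form $\rho(\x)=\sum_jb_jx_j$ satisfies $\rho(\gamma(y))=P(my)\ne0$ for $y\ge1$. So, with $K=\lfloor N^{1/d}\rfloor$, each set
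\[A_n=\{\x\in B_K:n+\rho(\x)\in A\}\qquad(n\in\Z)\]
is progression-free. Only $O_P(N)$ of these sets are nonempty, and $\sum_n|A_n|=|A||B_K|$. Apply Theorem~\ref{thm:curve} to each of them and decrease $c$.
\end{proof}

\subsection{Gowers norms and the counting operator}\label{ss:norms}
We embed $B_K$ in a cyclic group by treating coordinates as digits. Put
\[R=4\max_i|a_i|,\qquad N_0=1,\qquad N_j=RK^jN_{j-1},\qquad \pi(\x)=\sum_{j=1}^dN_{j-1}x_j.\]
Let $Z=\Z/N_d\Z$ and $H_j=N_jZ$, so that $Z=H_0\supset H_1\supset\cdots\supset H_d=\{0\}$. A function on $Z$ is $H_j$-invariant when it depends only on the lowest $j$ digits. With $Q(y)=\pi(\gamma(y))$, define
\[\Lambda(f_1,\ldots,f_t)=\E_{x\in Z,\,y\in[K]}\prod_{i=1}^tf_i(x+a_iQ(y)).\]

For real-valued $f$ and $h=(h_1,\ldots,h_r)$, write $\Delta_hf(x)=\prod_{\omega\in\{0,1\}^r}f(x+\omega\cdot h)$. Given a list $\V=(V_1,\ldots,V_r)$ of subgroups of $Z$, we write $h\in\V$ for $h\in V_1\times\cdots\times V_r$ and set
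\[\norm f_\V^{2^r}=\E_{x\in Z,\,h\in\V}\Delta_hf(x).\]
The order of the list is immaterial, and $V^k$ denotes $k$ copies of $V$. The list $Z^s$ gives the Gowers norm $\norm f_{U^s}$, which is nondecreasing in $s$ and at least $|\E f|$. By the definition and H\"older's inequality,
\begin{equation}\label{eq:merge}
\E_{h\in\V}\norm{\Delta_hf}_{U^s}\le\norm f_{\V,Z^s}^{2^r}\le\norm f_{\V,Z^s}\qquad\text{if }|f|\le1.
\end{equation}

\begin{proposition}\label{prop:control}
There is $s=s(d,t)\ge2$ such that all $f_1,\ldots,f_t\colon Z\to[-1,1]$ satisfy
\[|\Lambda(f_1,\ldots,f_t)|^{O(1)}\ll\min_i\norm{f_i}_{U^s}+K^{-1}.\]
\end{proposition}

We start from control in the direction of the highest digit on which the functions depend. The next lemma is Peluse's theorem for periodic functions, and is deduced from it in Appendix~\ref{s:pet}.

\begin{lemma}\label{lem:leading}
Let $1\le\ell\le d$. There is $k=k(\ell,t)$ such that all $H_\ell$-invariant $f_1,\ldots,f_t\colon Z\to[-1,1]$ satisfy
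\[|\Lambda(f_1,\ldots,f_t)|^{O(1)}\ll\min_i\norm{f_i}_{H_{\ell-1}^k,Z^2}+K^{-1}.\]
\end{lemma}

We also need a version of the dual--difference interchange of Peluse and Prendiville \cite{PP}.

\begin{lemma}\label{lem:interchange}
Let $\V$ be a list of $r\ge1$ subgroups of $Z$, and let $H$ be a further subgroup. Let $F=\E_{y\in[K]}F_y$, where $F_y\colon Z\to[-1,1]$. There are $H$-invariant functions $u_h\colon Z\to[-1,1]$ such that
\[\norm F_{\V,H}^{2^{2r+1}}\le\E_{h\in\V}\,\E_{x,y}\,u_h(x)\Delta_hF_y(x).\]
\end{lemma}

\begin{proof}
The function $v_h(x)=\E_{z\in H}\Delta_hF(x+z)$ is $H$-invariant. Expanding a single copy of $F$ gives
\[\norm F_{\V,H}^{2^{r+1}}=\E_{x,y}\,\E_{h\in\V}\,v_h(x)F_y(x+h_1+\cdots+h_r)\prod_{\omega\ne(1,\ldots,1)}F(x+\omega\cdot h).\]
Each factor in the last product is independent of some $h_i$. Applying Cauchy--Schwarz once for each of $h_1,\ldots,h_r$ removes these factors and leaves
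\[\norm F_{\V,H}^{2^{2r+1}}\le\E_{x,y}\,\E_{h^0,h^1\in\V}\prod_{\omega\in\{0,1\}^r}v_{h^\omega}(x)F_y(x+h_1^{\omega_1}+\cdots+h_r^{\omega_r}),\]
where $h^\omega=(h_1^{\omega_1},\ldots,h_r^{\omega_r})$. Put $h^1=h^0+h$ and translate $x$. This gives the claim with
\[u_h(x)=\E_{h^0\in\V}\prod_\omega v_{h^\omega}(x-h^0_1-\cdots-h^0_r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:control}]
Say that a tuple $\vec f$ has \emph{type} $(\ell_1,\ldots,\ell_t)\in\{0,\ldots,d\}^t$ if each $f_i\colon Z\to[-1,1]$ is $H_{\ell_i}$-invariant. Say that a list $\V$ \emph{controls} a type if
\[|\Lambda(\vec f)|^{O(1)}\ll\min_i\norm{f_i}_\V+K^{-1}\]
for all tuples of that type. We show by induction on $\sum_i\ell_i$ that every type is controlled by $Z^s$ for some $s=O_{d,t}(1)$. The type $(d,\ldots,d)$ gives the proposition. For the type $(0,\ldots,0)$ the functions are constant and the claim is trivial.

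Fix any other type, and choose $s'\ge2$ so that $Z^{s'}$ controls all types of smaller sum. Put
\[\ell=\max_i\ell_i,\qquad H=H_{\ell-1},\qquad J=\{j:\ell_j=\ell\}.\]
If $J=\{j\}$, then every function other than $f_j$ is $H$-invariant. Replacing $f_j$ by $\E_{z\in H}f_j(\cdot+z)$ leaves $\Lambda$ unchanged, does not increase $\norm{f_j}_{U^{s'}}$, and lowers the type. So $Z^{s'}$ controls our type.

Suppose now that $|J|\ge2$. By Lemma~\ref{lem:leading}, our type is controlled by some list $(H^k,Z^2)$. It therefore suffices to prove the following exchange rule and apply it $k$ times:
\begin{center}
\emph{if $(H^k,Z^s)$ controls our type, with $k\ge1$ and $s\ge2$, then so does $(H^{k-1},Z^{s+s'})$.}
\end{center}
Let $\vec f$ have our type, and put $\V=(H^{k-1},Z^s)$. Given $i\in[t]$, choose $j\in J\setminus\{i\}$ and set
\[F_y(x)=\prod_{m\ne j}f_m(x+(a_m-a_j)Q(y)),\qquad F=\E_{y\in[K]}F_y.\]
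Since $\Lambda(\vec f)=\E_xf_j(x)F(x)$, Cauchy--Schwarz gives
\[|\Lambda(\vec f)|^2\le\E_xF(x)^2=\Lambda(f_1,\ldots,f_{j-1},F,f_{j+1},\ldots,f_t).\]
(This is the step known as stashing; see \cite{AS}.) As $F$ is $H_\ell$-invariant and $\ell_j=\ell$, the tuple on the right still has our type. Hence $|\Lambda(\vec f)|^{O(1)}\ll\norm F_{\V,H}+K^{-1}$, and Lemma~\ref{lem:interchange} yields
\[|\Lambda(\vec f)|^{O(1)}\ll\E_{h\in\V}\,\Lambda(\Delta_hf_1,\ldots,\Delta_hf_{j-1},u_h,\Delta_hf_{j+1},\ldots,\Delta_hf_t)+K^{-1}.\]
Each $\Delta_hf_m$ is $H_{\ell_m}$-invariant and $u_h$ is $H_{\ell-1}$-invariant, so these tuples have a type of smaller sum. By H\"older's inequality, the inductive hypothesis and \eqref{eq:merge},
\[|\Lambda(\vec f)|^{O(1)}\ll\E_{h\in\V}\norm{\Delta_hf_i}_{U^{s'}}+K^{-1}\le\norm{f_i}_{H^{k-1},Z^{s+s'}}+K^{-1}.\]
Since $i$ was arbitrary, this proves the exchange rule.
\end{proof}

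\subsection{Nilsequence partition result}\label{ss:tiling}
In this subsection all constants depend only on $d$ and the degree $k$.

A \emph{dilation of modulus $q$}, for a positive integer $q$, is a map
\[\sigma(\z)=\x+(qz_1,q^2z_2,\ldots,q^dz_d)\qquad\text{with }\x\in\Z^d.\]
Dilations are closed under composition. Since $\sigma(\z+a\gamma(y))=\sigma(\z)+a\gamma(qy)$, the preimage of a progression-free set under a dilation is progression-free.

An \emph{$L$-cell} is a set $\sigma(B_L)$. An \emph{$L$-tiling} of $B_K$ is a family of disjoint $L$-cells inside $B_K$, and its \emph{waste} is the proportion of $B_K$ left uncovered. If we tile every cell of a tiling again, the bounds on the waste add. Moreover,
\begin{equation}\label{eq:tile}
\text{if $qL\le K$, then $B_K$ has an $L$-tiling by cells of modulus $q$ with waste at most $dqL/K$.}
\end{equation}
Indeed, cut $[K^j]$ into intervals of length $(qL)^j$ and a shorter remainder, split each interval into residue classes modulo $q^j$, and take products.

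We use Schmidt's recurrence theorem in the following form, due to Lyall and Magyar \cite[Proposition~B.2]{LM11}, who extended the quadratic case proved by Green and Tao.

\begin{theorem}\label{thm:schmidt}
Let $r\ge1$, $\theta_1,\ldots,\theta_m\in\R$ and $0<\eps<1/2$. There is a positive integer $q\le(m/\eps)^{O_r(m^2)}$ such that $\norm{q^j\theta_i}_{\R/\Z}\le\eps$ for all $i\in[m]$ and $j\in[r]$.
\end{theorem}

\begin{lemma}\label{lem:poly}
For $k\ge0$ there is a positive integer $C_k$ with the following property. Let $p_1,\ldots,p_m\in\R[x_1,\ldots,x_d]$ have degree at most $k$, and let $L\ge2$ and $K\ge L^{(2m)^{C_k}}$. Then $B_K$ has an $L$-tiling with waste $O(1/L)$ such that, for each cell $\sigma(B_L)$ and each $i$,
\[p_i(\sigma(\z))=n(\z)+\xi+O(1/L)\qquad(\z\in B_L)\]
for some $n\in\Z[\z]$ of degree at most $k$ and some constant $\xi\in[0,1)$.
\end{lemma}

\begin{proof}
For $k=0$, use \eqref{eq:tile} with $q=1$. For $k\ge1$, put $L_1=L^{(2m)^{C_{k-1}}}$. Apply Theorem~\ref{thm:schmidt}, with $r=dk$ and $\eps=L_1^{-dk-1}$, to the $O(m)$ coefficients of the monomials of degree $k$ in the $p_i$. This gives $q\le L_1^{O(m^3)}$. If $C_k$ is large enough, then $K\ge qL_1L$, so \eqref{eq:tile} gives an $L_1$-tiling of modulus $q$ with waste at most $d/L$.

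Let $\sigma(B_{L_1})$ be one of its cells. Substituting $\x=\sigma(\z)$ turns a term $\theta x_1^{e_1}\cdots x_d^{e_d}$ of degree $k$ into
\[\theta q^{e_1+2e_2+\cdots+de_d}z_1^{e_1}\cdots z_d^{e_d}\]
plus terms of lower degree. The displayed coefficient is within $\eps$ of an integer, and the monomial is at most $L_1^{dk}$ on $B_{L_1}$. Thus on $B_{L_1}$ we have $p_i\circ\sigma=n_i+p_i'+O(1/L_1)$, where $n_i\in\Z[\z]$ has degree at most $k$ and $p_i'$ has degree at most $k-1$. Now tile each cell by applying the inductive hypothesis to $p_1',\ldots,p_m'$.
\end{proof}

For nilsequences we apply this once to each block of Mal'cev coordinates. The terms \emph{size}, \emph{block} and \emph{polynomial map}, and the facts (N1)--(N3), are given in Appendix~\ref{s:nil}.

\begin{lemma}\label{lem:nil}
There is $C=C(d,k)$ with the following property. Let $\psi_1,\ldots,\psi_T$ be nilsequences of degree $k$ and size $D$, and let $L\ge\exp(D^C)$ and $K\ge L^{(TD)^C}$. Then $B_K$ has an $L$-tiling with waste at most $L^{-1/2}$ such that every $\psi_i\circ\pi$ varies by at most $L^{-1/2}$ on every cell.
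\end{lemma}

\begin{proof}
Write $\psi_i(n)=F_i(g_i(n)\Gamma_i)$. If $C$ is large, we can choose scales $K=L_0\ge L_1\ge\cdots\ge L_k=L$ with $L_{j-1}\ge L_j^{(2TD)^{C_j}}$. For $j=0,\ldots,k$ we construct an $L_j$-tiling with waste $O(1/L)$ and, for each cell $\sigma(B_{L_j})$ and each $i$, a polynomial map $\tilde g_i$ on $\Z^d$ such that:
\begin{itemize}
\item $\tilde g_i(\z)\Gamma_i=g_i(\pi(\sigma(\z)))\Gamma_i$ for all $\z$;
\item on $B_{L_j}$, each coordinate in the first $j$ blocks of $\tilde g_i$ is within $O(1/L)$ of a constant in $[0,1)$.
\end{itemize}
For $j=0$, take the single cell $B_K$ and $\tilde g_i=g_i\circ\pi$.

Given a cell of stage $j-1$, the $j$th blocks of $\tilde g_1,\ldots,\tilde g_T$ consist of at most $TD$ polynomials of degree at most $j$. Apply Lemma~\ref{lem:poly} to them on $B_{L_{j-1}}$, and let $\tau(B_{L_j})$ be one of the resulting cells. Let $\zeta_i(\z)$ be the group element whose $j$th block consists of the corresponding polynomials $-n(\z)$ and whose other blocks vanish. By (N1), $\zeta_i$ takes values in $\Gamma_i$, and by (N2), $(\tilde g_i\circ\tau)\zeta_i$ is a polynomial map. By (N1) again, multiplication by $\zeta_i$ leaves the first $j-1$ blocks unchanged and removes the polynomials $n(\z)$ from the $j$th. So $(\tilde g_i\circ\tau)\zeta_i$ has both properties for the cell $\sigma\tau(B_{L_j})$.

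After stage $k$, every coordinate is within $O(1/L)$ of a constant in $[0,1)$. By (N3), each $\psi_i\circ\pi$ varies by at most $\exp(D^{O(1)})/L$ on each cell. For large $C$, both this quantity and the waste are at most $L^{-1/2}$.
\end{proof}

\subsection{Density increment and completing the proof}\label{ss:increment}
Reducing successively modulo $N_1,\ldots,N_d$ shows that
\begin{equation}\label{eq:digits}
\text{if $\pi(\z)\equiv0\pmod{N_d}$ and $|z_j|<RK^j$ for all $j$, then $\z=0$.}
\end{equation}
In particular $\pi$ embeds $B_K$ in $Z$. We use it to regard functions on $B_K$ as functions on $Z$, extended by zero. We write $\Lambda(f)=\Lambda(f,\ldots,f)$, take $s$ from Proposition~\ref{prop:control}, and set
\[\kappa=(4R)^{-d-1},\qquad\lambda=\kappa/(4t).\]

\begin{lemma}\label{lem:far}
There is $C=C(d,\vec a)$ with the following property. Let $A\subseteq B_K$ be progression-free with density at least $\alpha>0$, let $K\ge(3/\alpha)^C$, and put $\beta=(1+\lambda)\alpha$. Then $\norm{1_A-w}_{U^s}\ge(\alpha/3)^C$ for every $w\colon B_K\to[0,\beta]$.
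\end{lemma}

\begin{proof}
Suppose that $x+a_iQ(y)\equiv\pi(\x_i)\pmod{N_d}$ for all $i$, with $\x_i\in B_K$ and $y\in[K]$. Then \eqref{eq:digits} gives $\x_i=\x_1+(a_i-a_1)\gamma(y)$. Hence $\Lambda(1_A)=0$. On the other hand, if $1\le y\le K/R$ and $K^j/4<x_j\le3K^j/4$ for all $j$, then every $\x+a_i\gamma(y)$ lies in $B_K$. As we may assume $K\ge R$, this gives $\Lambda(1_{B_K})\ge\kappa$.

Let $\eta=\norm{1_A-w}_{U^s}$. We are done if $\eta\ge\lambda\beta$. Otherwise the nonnegative function $1_{B_K}-w/\beta$ has mean at most $(1-\alpha/\beta)+\eta/\beta\le2\lambda$ on $Z$. Telescoping gives $\Lambda(w/\beta)\ge\kappa-2t\lambda=\kappa/2$, so
\[\Lambda(w)-\Lambda(1_A)\ge\kappa\alpha^t/2.\]
The left side telescopes into $t$ terms, each with one entry $w-1_A$ and all entries bounded by $2$. Proposition~\ref{prop:control} gives $\alpha^{O(1)}\ll\eta+K^{-1}$, and the lemma follows.
\end{proof}

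\begin{proposition}\label{prop:increment}
There are $C'=C'(d,t)$ and $C''=C''(d,\vec a)$ such that the following holds, with
\[M=M(\alpha)=\lceil\exp(C''\log^{C'}(3/\alpha))\rceil.\]
Let $L\ge M$ and $K\ge L^M$, and let $A\subseteq B_K$ be progression-free with density at least $\alpha>0$. Then $A$ has density at least $\beta=(1+\lambda)\alpha$ on some $L$-cell.
\end{proposition}

\begin{proof}
Write $\langle f,f'\rangle=\E_{\x\in B_K}f(\x)f'(\x)$, and let $w\colon B_K\to[0,\beta]$. We have $\pi(B_K)\subseteq[1,N_d/2]$, so every cube in $Z$ with vertices in $\pi(B_K)$ is a cube in $\Z$. The $U^s[N_d]$ norm of $1_A-w$ is therefore at least its $U^s$ norm on $Z$. By Lemma~\ref{lem:far} and Theorem~\ref{thm:inverse}, applied to $(1_A-w)/2$, there is a nilsequence $\psi$ of degree $s-1$ and size $D$ with
\[\langle1_A-w,\psi\circ\pi\rangle\ge\eps:=e^{-D}.\]
Here $D\ll\log^{O_s(1)}(3/\alpha)$ can be taken independent of $w$.

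By the minimax theorem in $\R^{B_K}$, some convex combination $\phi_0$ of such functions $\psi\circ\pi$ satisfies $\langle1_A-w,\phi_0\rangle\ge\eps/2$ for all $w$ simultaneously. Sample $T=\lceil64\eps^{-2}\rceil$ terms independently from this combination. Their average $\phi=\frac1T\sum_{i=1}^T\psi_i\circ\pi$ has variance at most $1/T$ at each point. So for some outcome $\langle\phi-\phi_0,\phi-\phi_0\rangle\le(\eps/8)^2$, and then $\langle1_A-w,\phi\rangle\ge\eps/4$ for all $w$. Taking $w=\beta1_{\phi>0}$ and writing $\phi_+=\max(\phi,0)$, we obtain
\begin{equation}\label{eq:positive}
\langle1_A-\beta,\phi_+\rangle\ge\eps/4.
\end{equation}

Choose $C'$ and then $C''$ so large that the hypotheses of Lemmas~\ref{lem:far} and~\ref{lem:nil} hold and $L>64\eps^{-2}$. Since $s$ depends only on $d$ and $t$, so does $C'$. Lemma~\ref{lem:nil} gives an $L$-tiling with waste at most $L^{-1/2}$, on each cell of which $\phi_+$ varies by at most $L^{-1/2}$. If $A$ has density less than $\beta$ on a cell $S$, then
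\[\sum_S(1_A-\beta)\phi_+\le\sum_S(1_A-\beta)\bigl(\phi_+-\min_S\phi_+\bigr)\le L^{-1/2}|S|.\]
If this held for every cell, the left side of \eqref{eq:positive} would be at most $2L^{-1/2}<\eps/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $A$ have density $\alpha>0$, put $M=M(\alpha)$, and let $n\ll\log(3/\alpha)$ be the least integer with $(1+\lambda)^n\alpha>1$. Put $K_i=M^{M^{n-i}}$ and suppose that $K\ge K_0$. Apply Proposition~\ref{prop:increment} repeatedly, each time pulling the set back by the dilation that defines the cell. This is allowed because $M(\cdot)$ is nonincreasing. For $i=1,\ldots,n$ we obtain a progression-free subset of $B_{K_i}$ with density at least $(1+\lambda)^i\alpha$, which is impossible for $i=n$. Hence $K<K_0$, and
\[\log\log K\le n\log M+\log\log M\ll\log^{C'+1}(3/\alpha).\]
The theorem follows with $c=1/(C'+2)$.
\end{proof}

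\appendix

\section{Conventions on nilsequences}\label{s:nil}

Filtered nilmanifolds, their metrics and polynomial sequences are as in Green and Tao \cite{GT12}; see also \cite[Appendix~A]{AS}. Thus a nilmanifold $G/\Gamma$ of degree $k$ has a filtration $G=G_1\ge\cdots\ge G_{k+1}=\{1\}$ with $[G_i,G_j]\subseteq G_{i+j}$, and an adapted Mal'cev basis $X_1,\ldots,X_m$. Its complexity bounds the heights of the structure constants of this basis.

For $D\ge2$, a \emph{nilsequence of degree $k$ and size $D$} is a function $\psi(n)=F(g(n)\Gamma)$, where $G/\Gamma$ has degree $k$, dimension at most $D$ and complexity at most $e^D$, the sequence $g$ is polynomial, and $F\colon G/\Gamma\to[-1,1]$ is $1$-Lipschitz.

Every element of $G$ is uniquely of the form $\exp(u_1X_1)\cdots\exp(u_mX_m)$. The real numbers $u_i$ are its \emph{coordinates}, and the $j$th \emph{block} consists of those $u_i$ with $X_i\in\log G_j\setminus\log G_{j+1}$. We use three standard facts.

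\begin{itemize}
\item[(N1)] The lattice $\Gamma$ consists of the elements with integer coordinates, and $G_j$ consists of the elements whose first $j-1$ blocks vanish. Multiplying by $\zeta\in G_j$ leaves the first $j-1$ blocks unchanged and adds the $j$th block of $\zeta$ to the $j$th block. This holds because $G_j/G_{j+1}$ is central in $G/G_{j+1}$.
\item[(N2)] A map from $\Z^r$ to $G$ is \emph{polynomial} if and only if, for each $j$, the coordinates in its $j$th block are real polynomials of degree at most $j$. Such maps form a group under pointwise multiplication \cite[Proposition~6.2 and Lemma~6.7]{GT12}.
\item[(N3)] Let $G/\Gamma$ have dimension at most $D$ and complexity at most $e^D$. If the coordinates of $x,x'\in G$ lie in $[-2,2]$ and differ by at most $\eta$, then $x\Gamma$ and $x'\Gamma$ are at distance at most $\exp(D^{O_k(1)})\eta$. This is \cite[Lemma~A.4]{GT12}, with the dependence on dimension given in \cite[Appendix~B]{Leng}.
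\end{itemize}

For $f\colon[X]\to\R$, the quantity $\norm f_{U^s[X]}^{2^s}$ is the average of $\Delta_hf(x)$ over all integer cubes $(x+\omega\cdot h)_{\omega\in\{0,1\}^s}$ in $[X]$. There are at most $X^{s+1}$ such cubes. The following is \cite[Theorem~1.2]{LSSa}, after rescaling $F$ and taking its real or imaginary part with a suitable sign.

\begin{theorem}\label{thm:inverse}
Let $s\ge2$ and $0<\delta<1/2$. There is $D=\log^{O_s(1)}(2/\delta)$ such that, for every $f\colon[X]\to[-1,1]$ with $\norm f_{U^s[X]}\ge\delta$, some nilsequence $\psi$ of degree $s-1$ and size $D$ satisfies $\E_{n\in[X]}f(n)\psi(n)\ge e^{-D}$.
\end{theorem}

\section{Norm control along the leading coefficient}\label{s:pet}

The following result is due to Peluse \cite[Theorem~6.1]{Pel}. We use the formulation of Kravitz, Kuca and Leng \cite[Theorem~1.6]{KKL}, in dimension one and for the polynomials $(a_i-a_1)\tilde Q$.

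\begin{theorem}\label{thm:peluse}
For $\ell\ge1$ there are $k=k(\ell,t)$ and $C=C(\ell,\vec a)$ with the following property. Let $\tilde Q\in\Z[y]$ have degree $\ell$, leading coefficient $b\ge1$, and all coefficients at most $b$ in absolute value. Let $\delta>0$, $K\ge C\delta^{-C}$ and $X\ge bK^\ell$. Suppose that $f_1,\ldots,f_t\colon\Z\to[-1,1]$ are supported on a common interval of $X$ integers and that
\[\Bigl|\sum_{x\in\Z}\E_{y\in[K]}\prod_{i=1}^tf_i(x+a_i\tilde Q(y))\Bigr|\ge\delta X.\]
Then for each $i$ there are sets $E_1,\ldots,E_k$, each of the form $(a_i-a_j)b\cdot[\pm K^\ell]$ with $j\ne i$, such that
\[\E_{h,h'\in E_1\times\cdots\times E_k}\sum_{x\in\Z}\Delta_{h-h'}f_i(x)\ge C^{-1}\delta^CX.\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:leading}]
Regard the $f_i$ as $N_\ell$-periodic functions on $\Z$. In $\Lambda$ we may replace $Q$ by $\tilde Q(y)=\sum_{j\le\ell}N_{j-1}y^j$, which satisfies $|(a_i-a_1)\tilde Q(y)|\le N_\ell$ for $y\in[K]$. Let $\tilde f_1=f_11_{[N_\ell]}$, and let $\tilde f_i=f_i1_{(-N_\ell,2N_\ell]}$ for $i>1$. Then
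\[\sum_{x\in\Z}\E_{y\in[K]}\prod_{i=1}^t\tilde f_i(x+a_i\tilde Q(y))=N_\ell\,\Lambda(f_1,\ldots,f_t).\]
Take $b=N_{\ell-1}$, $X=3N_\ell$ and $\delta=|\Lambda(f_1,\ldots,f_t)|/3$. If $\delta^C<C/K$ there is nothing to prove, so we may apply Theorem~\ref{thm:peluse} to the $\tilde f_i$.

The function $\Delta_{h-h'}\tilde f_i$ is the restriction of the periodic function $F=\Delta_{h-h'}f_i$ to an interval $I$ of length at most $3N_\ell$. By Fourier expansion modulo $N_\ell$ and H\"older's inequality,
\[\frac1{N_\ell}\Bigl|\sum_{x\in I}F(x)\Bigr|\ll\sum_{|\xi|\le N_\ell/2}\frac{|\widehat F(\xi)|}{1+|\xi|}\ll\Bigl(\sum_{\xi\bmod N_\ell}|\widehat F(\xi)|^4\Bigr)^{1/4}=\norm F_{U^2}.\]
Thus $\delta^C\ll\E_{h,h'}\norm{\Delta_{h-h'}f_i}_{U^2}$. The coordinates of $h-h'$ are independent multiples of $N_{\ell-1}$, and each lies in any given class modulo $N_\ell$ with probability $O(K^{-\ell})$. Since $|H_{\ell-1}/H_\ell|=RK^\ell$ and norms are nonnegative, we may pass to the uniform distribution at the cost of a constant. With \eqref{eq:merge}, this gives
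\[\delta^C\ll\E_{h\in H_{\ell-1}^k}\norm{\Delta_hf_i}_{U^2}\le\norm{f_i}_{H_{\ell-1}^k,Z^2}.\qedhere\]
\end{proof}

\end{document}
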